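\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sz}{\mathsf{z}}
\newcommand{\sd}{\mathsf{d}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
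\numberwithin{equation}{section}

\begin{document}

\title{When does a clamped panel in a subsonic flow come to rest?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study a clamped von Karman or Berger plate, without rotational inertia, coupled to a subsonic potential flow with localized initial data. With frictional damping, solutions are known to approach the \emph{set} of equilibria. Convergence to one equilibrium, which is what static end behavior means physically, has been known when that set is discrete. We show that for every positive damping coefficient and for arbitrary loads, every finite energy solution converges to a \emph{single} equilibrium, at an algebraic or exponential rate. We then show that this is false without damping. Near any nondegenerate closed curve of stable equilibria, a dense set of solutions travels around the curve forever. We construct such curves for the Berger plate at every Mach number in $(0,1)$, and for the von Karman plate at Mach number zero. In these examples the solution approaches the set of equilibria, and yet the panel keeps oscillating with an amplitude that does not decay. The number of completed cycles grows like $t^{1/2}$ and $t^{3/4}$, respectively.
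\vskip.15cm
\noindent {\em Key Terms}: mathematical aeroelasticity, flutter, nonlinear plates, convergence to equilibrium, radiation damping
\vskip.15cm
\noindent {\em 2020 AMS}: 74F10, 74K20, 76G25, 35B40, 37L15
\end{abstract}

\section{Introduction}

A thin panel which is fixed along its edge and exposed to a subsonic stream is expected to lose stability by \emph{divergence} and not by \emph{flutter}. After a transient it should take one buckled shape and keep it. The rigorous results behind this expectation say that the distance from the solution to the set of all equilibria tends to zero. That is a weaker statement. The equilibria of a buckled plate can form a continuum, and a solution could move along it for all time. Such a panel would change shape indefinitely.

This paper determines whether such motions exist, and the answer depends on the frictional damping coefficient $k$. For $k>0$, however small, they do not. For $k=0$ they do, and near a closed curve of stable equilibria they are the typical motions. The reason is that a three dimensional flow damps the plate by radiating sound, and the radiated power vanishes to fourth order at zero frequency. The flow removes vibrations efficiently, but it cannot stop a slow drift.

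\subsection{Earlier work and its relation to this paper}

The model is treated at length in \cite{CL}, and finite energy well-posedness without rotational inertia is proved in \cite{Web}. For localized flow data the plate dynamics have a compact attracting set, even when $k=0$ \cite{CLW}. Our starting point is the paper of Lasiecka and Webster \cite{LW1}, which proves strong convergence of the full subsonic flow-plate trajectory to the stationary set, for smooth data or for large frictional and static damping. The Berger plate with large frictional damping is treated in \cite{LW2}, and plates with rotational inertia in \cite{CL,BW}. The strongest result for the damped model that we know is due to Balakrishna, Lasiecka and Webster \cite{BLW}. It gives convergence to the stationary set for all $k>0$ and all localized finite energy data, by a microlocal analysis of the Neumann map. In \cite{LW1,BLW} a single limit is obtained under the further hypothesis that the equilibria are isolated, and no rate is given. The survey \cite{CDLW} expects that $k>0$ is needed for convergence to equilibria.

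For $k>0$ we use the gradient inequality of \L ojasiewicz and Simon \cite{Simon,Chill}. It was applied to damped wave equations by Haraux and Jendoubi (see \cite{HJ}) and to von Karman plates by Chueshov \cite{Chu}. Non-convergence along a continuum of equilibria is known for non-analytic nonlinearities \cite{JP}, and for ordinary differential equations with degenerate or vanishing friction \cite{HJ,CEG}. Here the nonlinearity is a polynomial, and the degeneracy of the friction comes from the flow itself. Relaxation by radiation, and the description of radiation reaction by a slow manifold, are ideas from the theory of a particle coupled to a field \cite{KSK,KS}.

\subsection{Notation}

We write $\xb$ for $(x,y,z)\in\R^3_+$ or $(x,y)\in\Omega$, and set $K_\rho=\{\xb\in\R^3_+:|\xb|<\rho\}$. The $L_2$ norm is $\|\cdot\|$, and $\lb\cdot,\cdot\rb$ is the $L_2(\Omega)$ product or the duality extending it. Functions on $\Omega$ are extended by zero. On $H^2_0=H^2_0(\Omega)$ we use $\|u\|_2=\|\Delta u\|$, so that $A=\Delta^2$ is an isometry onto $H^{-2}$. The $H^1(\Omega)$ norm is $\|\cdot\|_1$. The space $W_1$ is the completion of $C_0^\infty(\overline{\R^3_+})$ in the norm $\|\nabla\phi\|$; by Hardy's inequality it embeds in each $H^1(K_\rho)$. Throughout, $0\le U<1$ and $b=\sqrt{1-U^2}$.

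\subsection{The PDE model}

Let $\Omega\subset\{z=0\}$ be a smooth bounded domain, and let $k,\beta\ge0$ and $p_0\in L_2(\Omega)$. The displacement $u$ and the flow potential $\phi$ satisfy
\begin{equation}\label{sys}
\begin{cases}
u_{tt}+\Delta^2u+ku_t+\beta u+f(u)=p_0+(\partial_t+U\partial_x)tr[\phi]&\text{in }\Omega,\\
u=\partial_\nu u=0&\text{on }\partial\Omega,\\
(\partial_t+U\partial_x)^2\phi=\Delta\phi&\text{in }\R^3_+,\\
\partial_z\phi=(u_t+Uu_x)\mathbf 1_\Omega&\text{on }\{z=0\}.
\end{cases}
\end{equation}
As in \cite{LW1}, $f$ is either the von Karman or the Berger nonlinearity:
\[
f_V(u)=-[u,v(u)+F_0],\qquad f_B(u)=(\Upsilon-\kappa\|\nabla u\|^2)\Delta u .
\]
Here $F_0\in H^4(\Omega)$, $\Upsilon\in\R$, $\kappa>0$, $[u,w]=u_{xx}w_{yy}+u_{yy}w_{xx}-2u_{xy}w_{xy}$, and the Airy function $v(u)\in H_0^2$ solves $\Delta^2v=-[u,u]$. We use the following facts \cite[Chapter 1]{CL}, which are elementary for $f_B$.
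\begin{itemize}
\item $f$ is a continuous cubic polynomial map from $H_0^2$ to $L_2(\Omega)$. For $f_V$ this is the sharp regularity of the Airy function.
\item $f=\Pi'$, where $\Pi$ is the sum of $\Pi_0(u)=\frac14\|\Delta v(u)\|^2$ (respectively $\frac\kappa4\|\nabla u\|^4$) and a quadratic form bounded by $C\|u\|_1^2$.
\item For every $\epsilon>0$ we have $\|u\|^2\le\epsilon(\|u\|_2^2+\Pi_0(u))+C_\epsilon$.
\end{itemize}

\subsection{Energy and well-posedness}

The state $(u,u_t;\phi,\phi_t)$ belongs to $Y=H_0^2\times L_2(\Omega)\times W_1\times L_2(\R^3_+)$. Let $\fa(\phi)=\|\nabla\phi\|^2-U^2\|\phi_x\|^2$, and write $\fa(\cdot,\cdot)$ for its bilinear form. The energy is
\[
\cE=\tfrac12\big(\|u_t\|^2+\|u\|_2^2+\beta\|u\|^2\big)+\Pi(u)-\lb p_0,u\rb+\tfrac12\big(\|\phi_t\|^2+\fa(\phi)\big)+U\lb u_x,tr[\phi]\rb .
\]
We take the following result from \cite{Web}; see also \cite{LW1,LW2,BLW}.

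\begin{theorem}\label{wp}
System \eqref{sys} generates a continuous semigroup $S_t$ of finite energy solutions on $Y$. Each trajectory is bounded in $Y$ and satisfies $\cE(t)+k\int_0^t\|u_t\|^2d\tau=\cE(0)$.
\end{theorem}

Data are \emph{localized} if their flow components vanish outside some $K_{\rho_0}$. For fixed $\rho_0$ such data form a subspace $Y^{\rho_0}$, and the union of these subspaces is dense in $Y$. If $k=0$, the substitution $(t,x,\phi)\mapsto(-t,-x,-\phi)$ turns \eqref{sys} into a system of the same form. In that case $S_t$ extends to a group. By finite speed of propagation, it maps localized states to localized states.

\subsection{Stationary problem}

For $w\in H_0^2$ let $\phi^w\in W_1$ be the steady flow over $w$, defined by $\fa(\phi^w,\psi)=-U\lb w_x,tr[\psi]\rb$ for all $\psi\in W_1$. Then $\fa(\phi^w)=U^2\lb Kw,w\rb$, where $K$ is the first order Fourier multiplier with symbol $\xi_1^2(b^2\xi_1^2+\xi_2^2)^{-1/2}$. Define the \emph{reduced potential}
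\[
\Phi(w)=\tfrac12\|w\|_2^2+\tfrac\beta2\|w\|^2+\Pi(w)-\lb p_0,w\rb-\tfrac{U^2}2\lb Kw,w\rb .
\]
Completing the square gives
\begin{equation}\label{square}
\cE=\tfrac12\|u_t\|^2+\Phi(u)+\tfrac12\|\phi_t\|^2+\tfrac12\fa(\phi-\phi^u).
\end{equation}
The stationary states are the points $(w,0;\phi^w,0)$ with $w\in\cN=\{w\in H_0^2:\Phi'(w)=0\}$.

We have $\Phi''(u)=A+B(u)$, where $B(u)=\beta+f'(u)-U^2K$ is symmetric and bounded from $H_0^2$ to $L_2$. By duality it is also bounded from $L_2$ to $H^{-2}$. Hence $\Phi''(u)$ is Fredholm of index zero, and on bounded subsets of $H_0^2$
\begin{equation}\label{fred}
\|u-w\|_2\le\|\Phi'(u)-\Phi'(w)\|_{-2}+C\|u-w\| .
\end{equation}
The listed properties of $f$ show that $\Phi$ is bounded below and that $\lb\Phi'(u),u\rb\ge\frac12\|u\|_2^2-C$. Thus $\cN$ is bounded, and by \eqref{fred} it is compact. As usual, convergence of the flow is measured locally:
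\[
d_\rho\big((u,u_t;\phi,\phi_t),w\big)=\|u-w\|_2+\|u_t\|+\|\phi-\phi^w\|_{H^1(K_\rho)}+\|\phi_t\|_{L_2(K_\rho)} .
\]

\section{Main results and discussion}

\subsection{Main results}

The first theorem makes no assumption on $\cN$ or on the size of the damping.

\begin{theorem}\label{T1}
Let $k>0$. For all localized data $y_0\in Y$ we have $\int_0^\infty\|u_t\|\,dt<\infty$, and there is $\hat u\in\cN$ such that
\[
d_\rho(S_ty_0,\hat u)=O(t^{-\alpha})\quad\text{as }t\to\infty,\text{ for every }\rho>0 .
\]
The exponent $\alpha>0$ is independent of $k$ and $y_0$. The convergence is exponential if $\Phi''(\hat u)$ is injective, or if $\hat u$ lies on a smooth manifold of equilibria with tangent space $\ker\Phi''(\hat u)$.
\end{theorem}

A \emph{stable loop} is a smooth embedded closed curve $\cC\subset\cN$, with periodic regular parametrization $\gamma$, such that
\[
\Phi''(\gamma(s))\ge0\quad\text{and}\quad\ker\Phi''(\gamma(s))=\R\gamma'(s)\qquad\text{for all }s .
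\]
We use the parameter $s$ for which the effective mass \eqref{mass} equals one. Let $m(w)=\int_\Omega w\,d\xb$ be the volume displaced by the panel.

\begin{theorem}\label{T2}
Let $k=0$ and let $\cC$ be a stable loop. The set $\{(w,0;\phi^w,0):w\in\cC\}$ has an open invariant neighborhood $\cU\subset Y$ such that each localized $y_0\in\cU$ satisfies exactly one of the following.
\begin{enumerate}
\item[(a)] For some $\hat u\in\cC$ and all $\rho$, the distance $d_\rho(S_ty_0,\hat u)$ decays exponentially.
\item[(b)] The displacement $u(t)$ has no limit, even in $L_2(\Omega)$. There is a continuous, piecewise linear, strictly monotone function $s(t)$, defined for large $t$, such that
\[
|\dot s(t)|\ge c\,t^{-1/2},\qquad d_\rho\big(S_ty_0,\gamma(s(t))\big)\le C_\rho|\dot s(t)| ,
\]
with $c>0$. In particular the panel goes around $\cC$ infinitely often.
\end{enumerate}
The data of type (b) are dense in $\cU$, and they are relatively open in every $Y^{\rho_0}$.

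If $m$ is not constant on $\cC$, then every solution of type (b) satisfies
\begin{equation}\label{law}
|\dot s(t)|\sim(2\bar\varrho\,t)^{-1/2},\qquad |s(t)|\sim(2t/\bar\varrho)^{1/2},
\end{equation}
where $\bar\varrho>0$ is the mean over one period of
\begin{equation}\label{rho}
\varrho(s)=c_U\Big(\frac{d^2}{ds^2}m(\gamma(s))\Big)^2,\qquad c_U=\frac{3+U^2}{6\pi(1-U^2)^3}.
\end{equation}
\end{theorem}

The hypothesis of Theorem \ref{T2} is met by panels with no transverse load under uniform compression.

\begin{theorem}\label{T3}
Let $p_0=0$.
\begin{enumerate}
\item[(i)] Let $f=f_B$ and $\beta=0$. For every $U\in(0,1)$ there are a smooth simply connected domain $\Omega$ and a number $\Upsilon_0$ with the following property. For all $\Upsilon>\Upsilon_0$ and $\kappa>0$, the global minimizers of $\Phi$ form a stable loop on which $m$ is not constant.
\item[(ii)] Let $f=f_V$, $U=0$ and $F_0=-\frac\Upsilon2|\xb|^2$, and let $\Omega$ be the unit disk. There are $\beta,\Upsilon>0$ for which the rotations of one buckled state form a stable loop. If $k=0$, the solutions of type (b) satisfy $|\dot s(t)|\sim c\,t^{-1/4}$ and $|s(t)|\sim\frac43c\,t^{3/4}$, with a constant $c>0$ independent of the data.
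\end{enumerate}
\end{theorem}

In both examples, a solution of type (b) satisfies $\inf_{w\in\cN}d_\rho(S_ty_0,w)\to0$, which is the form of stabilization proved for $k>0$ in \cite{LW1,BLW}. Nevertheless its set of limit shapes is the whole loop $\cC$. Such solutions start arbitrarily close to an equilibrium, which in (i) is a state of least energy. By Theorem \ref{T1}, any $k>0$ brings the same panel to rest.

\subsection{Discussion}

The total energy cannot be inserted in the usual \L ojasiewicz--Simon argument. It includes the radiation that has already left, so its limit need not be a critical value of $\Phi$. We work instead with the delay equation for the plate, and use two properties of the flow. It has finite memory, and a flow which starts from a steady state can only absorb energy (Lemma \ref{passive}). Replacing the past of the plate at time $t$ by a constant then bounds all future dissipation by quantities measured near time $t$. Lemma \ref{passive} also transfers convergence from the plate to the flow without loss of derivatives, so the proof does not use the results of \cite{BLW} or the attractor of \cite{CLW}.

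For $k=0$, motion along a loop at a small speed $\omega$ carries energy $\frac12\omega^2$ and radiates power of order at most $\omega^4$. This suggests $\dot\omega\approx-\bar\varrho\,\omega^3$, whose solutions are not integrable. To justify this law we must show that the other modes decay exponentially and do not absorb the energy of the drift.

Section \ref{S3} collects the properties of the flow. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S4}, \ref{S5} and \ref{S6}. Section \ref{S7} states what remains open.

\section{Preliminaries}\label{S3}

\subsection{Decomposition of the flow}

Let $\mathcal W$ be the class of $w\in C(\R;H_0^2)$ with $w_t\in L_{2,loc}(\R;L_2(\Omega))$ which vanish for all sufficiently negative $t$. The flow generated by $w\in\mathcal W$ from rest is the retarded potential
\begin{equation}\label{ret}
\psi[w](\xb,t)=-\int_\Omega\frac{(w_t+Uw_x)\big(\xb',t-\mathsf t(\xb-\xb')\big)}{2\pi R(\xb-\xb')}\,d\xb',
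\end{equation}
where $R(\xb)=(x^2+b^2y^2+b^2z^2)^{1/2}$ and $\mathsf t(\xb)=(R-Ux)/b^2$. Thus the values of $\psi[w](t)$ in $K_\rho$ depend only on $w$ in a bounded interval $[t-T_\rho,t]$. If $w$ is constant on that interval, they agree with those of $\phi^w$.

The pressure on $\Omega$ is given by the known delay formula \cite[Section 6.6]{CL}, \cite{CLW,LW1}:
\begin{equation}\label{press}
-(\partial_t+U\partial_x)tr[\psi[w]]=\cA w:=w_t+Uw_x+Qw^t .
\end{equation}
Here $w^t(\tau)=w(t+\tau)$ for $-t^*<\tau<0$, with $t^*=\operatorname{diam}\Omega/(1-U)$, and
\[
Q\eta=\frac1{2\pi}\int_0^{t^*}\!\!\int_0^{2\pi}[M_\theta^2\eta]\big(x-(U+\sin\theta)\sigma,\;y-\sigma\cos\theta,\;-\sigma\big)\,d\theta\,d\sigma,
\]
where $M_\theta=\sin\theta\,\partial_x+\cos\theta\,\partial_y$. The operator $Q$ is bounded from $L_2(-t^*,0;H_0^2)$ to $L_2$, and from $L_2(-t^*,0;L_2)$ to $H^{-2}$. On functions independent of time, $\cA$ acts as $\cA_0=-U^2K$. We set
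\[
\cR w=\cA w-\cA_0w=w_t+Q\big(w^t-w(t)\big).
\]

\begin{lemma}\label{passive}
For $w\in\mathcal W$ the flow $\psi=\psi[w]$ satisfies $(\psi,\psi_t)\in C(\R;W_1\times L_2)$ and
\begin{equation}\label{pass}
\tfrac12\|\psi_t(t)\|^2+\tfrac12\fa\big(\psi(t)-\phi^{w(t)}\big)=\int_{-\infty}^t\lb\cR w,w_t\rb\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $w$ is smooth and supported in a compact subset of $\Omega$. Multiplying the flow equation by $\psi_t$ gives $\frac12\frac d{dt}(\|\psi_t\|^2+\fa(\psi))=-\lb w_t+Uw_x,\psi_t\rb$. Therefore
\[
\frac d{dt}\Big(\tfrac12\|\psi_t\|^2+\tfrac12\fa(\psi)+U\lb w_x,\psi\rb\Big)=-\lb w_t,\psi_t+U\psi_x\rb=\lb\cA w,w_t\rb .
\]
The expression in parentheses is the left side of \eqref{pass} plus $\frac12\lb\cA_0w,w\rb$, which proves the identity. The right side of \eqref{pass} is a continuous quadratic form on $C(H_0^2)\cap H^1(L_2)$ over bounded intervals. The general case follows by approximation, applying the identity to differences.
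\end{proof}

\begin{lemma}\label{reduce}
Let $y_0\in Y^{\rho_0}$. There is $t^\#=t^\#(\rho_0,U,\Omega)\ge t^*$ such that
\begin{equation}\label{delay}
u_{tt}+ku_t+\Phi'(u)+\cR u=0\qquad\text{for }t>t^\# .
\end{equation}
Moreover, for every $\rho$, every $\hat u\in H_0^2$ and all large $t$,
\begin{equation}\label{transfer}
d_\rho(S_ty_0,\hat u)\le C_\rho\sup_{t-T_\rho-2\le\tau\le t}\big(\|u(\tau)-\hat u\|_2+\|u_t(\tau)\|\big).
\end{equation}
\end{lemma}

\begin{proof}
Extend $u$ to an element of $\mathcal W$ by cutting off $u(0)$ on $[-1,0]$. For $t\ge0$, the difference $\phi^*=\phi-\psi[u]$ is a finite energy flow with zero Neumann data and compactly supported initial data. Even reflection in $z$ and the change of variable $x\mapsto x-Ut$ turn it into a free wave in $\R^3$. By Huygens' principle and $U<1$, it vanishes in $K_\rho$ after a time depending only on $\rho,\rho_0,U,\Omega$. Now \eqref{press} gives \eqref{delay}.

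For \eqref{transfer}, let $w=\chi\cdot(u-\hat u)$, where the smooth function $\chi$ of time vanishes before $t-T_\rho-2$ and equals one after $t-T_\rho-1$. Then $\phi-\phi^{\hat u}=\psi[w]$ in $K_\rho$ at times near $t$. Apply \eqref{pass}, the bound $\fa(\phi^w)\le C\|w\|_1^2$ and Hardy's inequality.
\end{proof}

\subsection{The aerodynamic operator at low frequency}

In this subsection functions may be complex valued. Define
\[
\cA(\lambda)w=e^{-\lambda t}\cA(e^{\lambda t}w)=\lambda w+Uw_x+q(\lambda)w,\qquad q(\lambda)w=Q(e^{\lambda\,\cdot}w).
\]
This is an entire function with values in $\mathcal L(H_0^2,L_2)$, and we write $\cA(\lambda)=\sum_{j\ge0}\lambda^j\cA_j$. Let $^\top$ denote the transpose for the real pairing, and put
\[
\cS(\lambda)=\tfrac12\big(\cA(\lambda)-\cA(-\lambda)^\top\big)=\sum_{j\ge 0}\lambda^j\cS_j .
\]
By definition, $(\cA_j-\cS_j)^\top=(-1)^j(\cA_j-\cS_j)$.

\begin{lemma}\label{symbol}
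\begin{enumerate}
\item[(i)] $\cS_0=\cS_1=\cS_2=0$, and $\cS_3w=-c_U\,m(w)$. In particular $\cA_1$ is skew and $\cA_2$ is symmetric.
\item[(ii)] If $\tau\in\R\setminus\{0\}$ and $w\ne0$, then $\operatorname{Im}\lb\cA(i\tau)w,w\rb\ne0$.
\item[(iii)] If $\Re\lambda>0$, then $\Re\lb(\cA(\lambda)-\cA_0)w,\lambda w\rb\ge0$. Moreover $\cA_2\ge0$.
\item[(iv)] If $\Re\lambda\ge0$ and $\lambda\neq0$, then $|\lb q(\lambda)w,w\rb|\le C|\lambda|^{-1}\|w\|_2\|w\|_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{ret}, $\cA(\lambda)$ is convolution with $(\lambda+U\partial_x)^2[e^{-\lambda\mathsf t}/(2\pi R)]$ on $z=0$. Hence $\cS(\lambda)$ is convolution with
\[
-(\lambda+U\partial_x)^2\Big[e^{\lambda Ux/b^2}\,\frac{\sinh(\lambda R/b^2)}{2\pi R}\Big].
\]
Let $dn$ be the normalized measure on the unit sphere of $\R^3$. We have $\sinh(\mu R)=\mu R\int e^{\mu(n_1x+bn_2y)}dn$. With $\ell_n(\xb)=((U+n_1)x+bn_2y)/b^2$, the kernel of $\cS(\lambda)$ is therefore
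\begin{equation}\label{kernel}
-\frac{\lambda^3}{2\pi b^6}\int(1+Un_1)^2e^{\lambda\ell_n(\xb-\xb')}\,dn .
\end{equation}
Since $\int(1+Un_1)^2dn=1+U^2/3$, this proves (i). Next, $\cS(i\tau)$ is the skew-Hermitian part of $\cA(i\tau)$, so
\[
\operatorname{Im}\lb\cA(i\tau)w,w\rb=\frac{\tau^3}{2\pi b^6}\int(1+Un_1)^2\Big|\int_\Omega e^{-i\tau\ell_n}w\,d\xb\Big|^2dn .
\]
If this vanishes, the Fourier transform of $w$ vanishes inside an ellipse. It is an entire function, so $w=0$. This proves (ii).

For (iii), apply \eqref{pass} on $(-\infty,0]$ to the real and imaginary parts of $e^{\lambda t}w$, cut off in the distant past. Add the results and remove the cutoff. Taking $w$ real and $\lambda\downarrow0$, and using $\lb\cA_1w,w\rb=0$, gives $\cA_2\ge0$.

For (iv), move one factor $M_\theta$ to the second $w$. Then $\lb q(\lambda)w,w\rb=\int_0^{t^*}e^{-\lambda\sigma}g(\sigma)\,d\sigma$ with $|g|+|g'|\le C\|w\|_2\|w\|_1$. Integrate by parts in $\sigma$.
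\end{proof}

\section{Convergence with damping: proof of Theorem \ref{T1}}\label{S4}

Fix a solution with localized data. It is bounded by Theorem \ref{wp}, and constants in this section may depend on the solution and on $k$. All times are taken large enough for \eqref{delay} to apply. Set
\[
V=\|u_t\|,\qquad G=\|\Phi'(u)\|_{-2},\qquad h(t)=\|u^t-u(t)\|_{L_2(-t^*,0;H_0^2)},\qquad E_0=\tfrac12V^2+\Phi(u).
\]
By \eqref{fred},
\begin{equation}\label{hist}
h(t)^2\le CG(t)^2+C\int_{t-t^*}^t(V^2+G^2)\,d\tau .
\end{equation}

\noindent{\em STEP 1: Future dissipation.} Since $\cR u$ is continuous with values in $L_2$, the energy identity for the plate gives $E_0'=-kV^2-\lb\cR u,u_t\rb$. Fix $t$ and write $u-u(t)=w+\tilde w$, where $w$ is supported in $[t,\infty)$ and $\tilde w$ in $(-\infty,t]$. For $\tau>t$ we have $\cR u=\cR w+Q\tilde w^\tau$ and $u_t=w_t$. Lemma \ref{passive} gives $\int_t^T\lb\cR w,w_t\rb\,d\tau\ge0$. The term $Q\tilde w^\tau$ has norm at most $Ch(t)$, and it vanishes for $\tau>t+t^*$. By Young's inequality,
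\begin{equation}\label{s1}
E_0(T)+\frac k2\int_t^TV^2d\tau\le E_0(t)+Ch(t)^2\qquad(T\ge t).
\end{equation}

\noindent{\em STEP 2: The gradient.} Let $g=A^{-1}\Phi'(u)$. Then $\|g\|_2=G$ and $\lb\Phi'(u),g\rb=G^2$. Since $B(u)$ maps $L_2$ to $H^{-2}$, we have $g\in C^1(L_2)$, with $g_t=u_t+A^{-1}B(u)u_t$ and $\|g_t\|\le CV$. Also
\[
\|\cR u(\tau)\|_{-2}\le CV(\tau)+C\int_{\tau-t^*}^\tau V .
\]
Testing \eqref{delay} with $g$ and integrating by parts in time, we obtain
\begin{equation}\label{s2}
\int_t^TG^2d\tau\le CV(t)G(t)+CV(T)G(T)+C\int_{t-t^*}^TV^2d\tau .
\end{equation}
It follows from \eqref{s1} and \eqref{s2} that $I(t)=\int_t^\infty(V^2+G^2)\,d\tau$ is finite.

\medskip\noindent{\em STEP 3: A pointwise bound.} Fix $t_1$ and let $W=u-u(t_1)+g(t_1)$. Then
\[
W_{tt}+AW=-ku_t-\cR u-\big[\Phi'(u)-\Phi'(u(t_1))-A(u-u(t_1))\big].
\]
At time $t$, the $L_2$ norm of the right side is at most
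\[
C\big(V+\|u-u(t_1)\|_2+\|u^t-u(t_1)\|_{L_2(-t^*,0;H_0^2)}\big).
\]
The linear energy estimate and Gronwall's inequality give, for $t_1\le t\le t_1+1$,
\[
V(t)+\|u(t)-u(t_1)\|_2\le C\big(V(t_1)+G(t_1)+h(t_1)\big).
\]
The same bound holds for $G(t)\le G(t_1)+C\|u(t)-u(t_1)\|_2$. Square, average over $t_1\in[t-1,t]$ and use \eqref{hist}. With $T_0=t^*+1$ we find
\begin{equation}\label{s3}
V(t)^2+G(t)^2+h(t)^2\le CD(t),\qquad D(t):=I(t-T_0)-I(t).
\end{equation}
In particular $V,G\to0$. By \eqref{fred}, every sequence $u(t_n)$ with $t_n\to\infty$ has a subsequence converging in $H_0^2$ to a point of $\cN$.

\medskip\noindent{\em STEP 4: A single limit.} The functional $\Phi$ is analytic on $H_0^2$ and its Hessian is Fredholm. The \L ojasiewicz--Simon inequality \cite{Chill,HJ} therefore applies: for each $w\in\cN$ there is $\theta\in(0,\frac12]$ such that
\[
|\Phi(u)-\Phi(w)|^{1-\theta}\le C\|\Phi'(u)\|_{-2}\quad\text{for all }u\text{ near }w\text{ in }H_0^2 .
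\]
Since $\cN$ is compact, one exponent $\theta<\frac12$ works for all $w$, and $\Phi$ takes finitely many values on $\cN$. So $\Phi(u(t))$ converges to one of these values, $\Phi_\infty$, and $|\Phi(u(t))-\Phi_\infty|\le CG(t)^{1/(1-\theta)}$ for large $t$. Let $T\to\infty$ in \eqref{s1} and \eqref{s2}, and use \eqref{s3}. As $D(t)\to0$, we get
\[
I(t)\le C\big(D(t)+G(t)^{1/(1-\theta)}\big)\le CD(t)^{1/(2-2\theta)} .
\]
Thus $I(t)^{2-2\theta}\le C(I(t-T_0)-I(t))$. For a nonincreasing function tending to zero, this standard difference inequality implies $I(t)=O(t^{-1/(1-2\theta)})$. Consequently
\[
\int_t^{2t}V\,d\tau\le(tI(t))^{1/2}=O(t^{-\alpha}),\qquad\alpha=\frac\theta{1-2\theta}.
\]
Summing over dyadic intervals shows that $V$ is integrable and that $\|u(t)-\hat u\|=O(t^{-\alpha})$ for some $\hat u$. By Step 3, $\hat u\in\cN$. Now \eqref{s3} and \eqref{fred} give $\|u(t)-\hat u\|_2+V(t)=O(t^{-\alpha})$, and \eqref{transfer} gives the same rate for the flow.

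In the nondegenerate cases listed in the theorem, the gradient inequality holds near $\hat u$ with $\theta=\frac12$ \cite{Chill}. Then $I(t)\le C(I(t-T_0)-I(t))$, and all the rates are exponential. \qed

\section{Perpetual motion without damping: proof of Theorem \ref{T2}}\label{S5}

From now on $k=0$. Equation \eqref{delay} is a semilinear evolution equation for $\sx=(u,u_t,u^t)$ in the Hilbert space
\[
X=H_0^2\times L_2(\Omega)\times L_2(-t^*,0;H_0^2).
\]
Its linear part generates a $C_0$ semigroup \cite{BP}, and its nonlinear part is a continuous polynomial on $X$. We denote its local semiflow by $\Psi_t$. The loop gives the equilibria $\bar\sx_s=(\gamma(s),0,\gamma(s))$. Let $\bT_s(t)=e^{t\bA_s}$ be the linearized semigroup at $\bar\sx_s$. The generators $\bA_s$ differ from one another by bounded operators depending smoothly on $s$. By Gronwall's inequality,
\begin{equation}\label{lin}
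\Psi_t(\sx+\sd)-\Psi_t\sx=\bT_s(t)\sd+O\big((\|\sx-\bar\sx_s\|+\|\sd\|)\|\sd\|\big)
\end{equation}
for $t$ in a bounded interval, $\sx$ near $\bar\sx_s$ and $\sd$ small.

\subsection{The linearized dynamics}

Let $L=L_s=\Phi''(\gamma(s))$. Since $\cA_1$ is skew, there is a unique $\zeta_1(s)\in H_0^2$ with $L\zeta_1=-\cA_1\gamma'$ and $\lb\zeta_1,\gamma'\rb=0$. Define the \emph{effective mass}
\begin{equation}\label{mass}
M(s)=\lb(1+\cA_2)\gamma'+\cA_1\zeta_1,\gamma'\rb=\|\gamma'\|^2+\lb\cA_2\gamma',\gamma'\rb+\lb L\zeta_1,\zeta_1\rb .
\end{equation}
It is positive by Lemma \ref{symbol}(iii). It is also quadratic in $\gamma'$, so we can and do reparametrize $\cC$ to make $M\equiv1$.

The functions $\gamma'$ and $\zeta_1+t\gamma'$ solve the linearized equation. Hence the vectors
\[
e_0=(\gamma',0,\gamma'),\qquad e_1=(\zeta_1,\gamma',\tau\mapsto\zeta_1+\tau\gamma')
\]
satisfy $\bA_se_0=0$ and $\bA_se_1=e_0$.

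\begin{lemma}\label{spectral}
Zero is an isolated point of the spectrum of $\bA_s$. Its spectral projection $\sP_s$ depends smoothly on $s$ and has range $\operatorname{span}\{e_0,e_1\}$. There is $T>0$ such that
\begin{equation}\label{contr}
\|\bT_s(T)\sy\|\le\tfrac14\|\sy\|\qquad\text{for all }s\text{ and all }\sy\in\ker\sP_s .
\end{equation}
If $\pi_s(\sx)$ denotes the coefficient of $e_1$ in $\sP_s\sx$, then $\pi_s\circ\bT_s(t)=\pi_s$ and $\pi_s(0,\gamma',0)=\|\gamma'\|^2$.
\end{lemma}

\begin{proof}
We complexify $X$. The equation $(\lambda-\bA_s)(w,w_1,\eta)=(g_1,g_2,g_3)$ is equivalent to
\begin{equation}\label{res}
P(\lambda)w=g_2+(\lambda+1)g_1-Q\tilde g,\qquad w_1=\lambda w-g_1,\qquad\eta=e^{\lambda\,\cdot}w+\tilde g,
\end{equation}
where $\tilde g(\tau)=\int_\tau^0e^{\lambda(\tau-\sigma)}g_3(\sigma)\,d\sigma$ and
\[
P(\lambda)=\lambda^2+L+\cA(\lambda)-\cA_0:H_0^2\to H^{-2}.
\]
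The family $P$ is entire and Fredholm of index zero. Thus $\lambda$ is in the resolvent set exactly when $P(\lambda)$ is injective.

\emph{Nonzero $\lambda$ with $\Re\lambda\ge0$.} If $\Re\lambda>0$, Lemma \ref{symbol}(iii) and $L\ge0$ give $\Re\lb P(\lambda)w,\lambda w\rb\ge|\lambda|^2\Re\lambda\,\|w\|^2$. If $\lambda=i\tau\ne0$, Lemma \ref{symbol}(ii) shows that $\lb P(\lambda)w,w\rb$ is not real for $w\ne0$. In both cases $P(\lambda)$ is injective.

\emph{The point $\lambda=0$.} We have $P(\lambda)=L+\lambda\cA_1+\lambda^2(1+\cA_2)+O(\lambda^3)$. Eliminating the component orthogonal to $\gamma'$ leaves the scalar Schur complement $M\lambda^2+O(\lambda^3)$. So
\[
P(\lambda)^{-1}g=\lambda^{-2}\lb g,\gamma'\rb\gamma'+O(|\lambda|^{-1}).
\]
By \eqref{res}, the resolvent has a pole of order at most two at zero. Since $\ker\bA_s$ is spanned by $e_0$, the generalized eigenspace is spanned by $e_0$ and $e_1$. The invariance of $\pi_s$ follows. The coefficient of $\lambda^{-2}$ in $(\lambda-\bA_s)^{-1}\sx$ is $\pi_s(\sx)e_0$, and this gives the value of $\pi_s(0,\gamma',0)$. The Riesz integral shows that $\sP_s$ is smooth in $s$.

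\emph{Large $|\lambda|$.} Far to the right the resolvent is bounded by the Hille--Yosida theorem. So let $0\le\Re\lambda\le\Lambda$ with $|\lambda|$ large. Put $w=g_1/\lambda+\tilde w$ in \eqref{res}. Then $w_1=\lambda\tilde w$ and
\[
P(\lambda)\tilde w=F_1+\lambda^{-1}F_2,\qquad r:=\|F_1\|+\|F_2\|_{-2}\le C\|(g_1,g_2,g_3)\|_X .
\]
Let $N=\|\tilde w\|_2+|\lambda|\|\tilde w\|$. Then $|\lb P(\lambda)\tilde w,\tilde w\rb|\le rN/|\lambda|$ and $\|\tilde w\|_1\le C|\lambda|^{-1/2}N$. Recall that
\[
P(\lambda)=\lambda^2+\lambda+\big(A+\beta+f'(\gamma)\big)+U\partial_x+q(\lambda),
\]
where the operator in parentheses is symmetric. The imaginary part of $\lb P(\lambda)\tilde w,\tilde w\rb$, multiplied by $|\lambda|$, and Lemma \ref{symbol}(iv) give
\[
|\lambda|^2\|\tilde w\|^2\le C\big(rN+N\|\tilde w\|_1\big)\le C\big(rN+|\lambda|^{-1/2}N^2\big).
\]
The real part gives $\|\tilde w\|_2^2\le C(|\lambda|^2\|\tilde w\|^2+rN)$. Hence $N\le Cr$ when $|\lambda|$ is large.

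The resolvent restricted to $\ker\sP_s$ is therefore bounded on $\{\Re\lambda\ge0\}$. By the Gearhart--Pr\"uss theorem \cite[Theorem V.1.11]{EN}, $\bT_s(t)$ decays exponentially on $\ker\sP_s$. For fixed $t$, the operator $\bT_s(t)(1-\sP_s)$ is norm continuous in $s$. Compactness of the loop makes the decay uniform, and \eqref{contr} follows.
\end{proof}

\subsection{Approximate slow motions}

We look for motions of the form $u=w(s,\omega)$, where
\begin{equation}\label{ode}
\dot s=\omega,\qquad\dot\omega=a(s,\omega)=\sum_{j=2}^5a_j(s)\omega^j,\qquad w(s,\omega)=\gamma(s)+\sum_{j=1}^5\omega^j\zeta_j(s).
\end{equation}
All coefficients will be smooth and periodic in $s$, with $\zeta_j(s)\in H_0^2$. Let $\varphi_t$ be the flow of this planar system, and let $\cD=\omega\partial_s+a\partial_\omega$ be the derivative along it. The operator $\cD$ raises the order of vanishing at $\omega=0$ by at least one, so $\cD^jw=O(\omega^j)$ in $H_0^2$.

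\begin{lemma}\label{slow}
The coefficients can be chosen so that $a_2=0$ and, for small $\omega$, the function $t\mapsto w(\varphi_t(s,\omega))$ solves \eqref{delay} on bounded time intervals up to an error $O(\omega^6)$ in $L_2$. There is a smooth function $\cH(s,\omega)=\frac12\omega^2+O(\omega^3)$, periodic in $s$, such that
\begin{equation}\label{DH}
\cD\cH=-\varrho(s)\,\omega^4+O(\omega^5),
\end{equation}
where $\varrho$ is given by \eqref{rho}.
\end{lemma}

\begin{proof}
Taylor's formula on the delay interval gives $\cR w=\sum_{j=1}^5\cA_j\cD^jw+O(\omega^6)$. So it suffices to arrange that
\begin{equation}\label{formal}
\cD^2w+\Phi'(w)+\sum_{j=1}^5\cA_j\cD^jw=O(\omega^6)\quad\text{in }L_2 .
\end{equation}
The left side is a polynomial in $\omega$. Its constant term vanishes, and its linear term is $L\zeta_1+\cA_1\gamma'=0$. For $2\le j\le5$, the coefficient of $\omega^j$ is
\[
L\zeta_j+a_j\big[(1+\cA_2)\gamma'+\cA_1\zeta_1\big]+g_j,
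\]
where $g_j(s)\in L_2$ depends only on the $a_i$ and $\zeta_i$ with $i<j$. The bracket has product $M=1$ with $\gamma'$. We therefore take $a_j=-\lb g_j,\gamma'\rb$, and solve for the unique $\zeta_j$ orthogonal to $\gamma'$ which makes the coefficient vanish. The coefficients of the higher powers of $\omega$ lie in $L_2$, because they do not involve $A$. This proves \eqref{formal}.

Now test \eqref{formal} with $\cD w$. The term with $\cA_1$ vanishes. The term with $\cA_2$ is $\frac12\cD\lb\cA_2\cD w,\cD w\rb$. For $j=3,4,5$, the operator $\cA_j-\cS_j$ is symmetric when $j$ is even and skew when $j$ is odd. Repeated use of the product rule then writes $\lb(\cA_j-\cS_j)\cD^jw,\cD w\rb$ as $\cD$ of a smooth function which is $O(\omega^j)$. Thus
\begin{equation}\label{balance}
\cD\cH_0+\sum_{j=3}^5\lb\cS_j\cD^jw,\cD w\rb=O(\omega^7),
\end{equation}
where
\[
\cH_0=\tfrac12\lb(1+\cA_2)\cD w,\cD w\rb+\Phi(w)-\Phi(\gamma)+O(\omega^3)=\tfrac12M\omega^2+O(\omega^3).
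\]
Here we used that $\Phi$ is constant on $\cC$. By Lemma \ref{symbol}(i), with $m=m(w)$,
\[
\lb\cS_3\cD^3w,\cD w\rb=-c_U\cD\big(\cD^2m\,\cD m\big)+c_U(\cD^2m)^2 .
\]
Put $\cH=\cH_0-c_U\cD^2m\,\cD m$. Then $\cD\cH=-c_U(\cD^2m)^2+O(\omega^5)$, which is $O(\omega^4)$. On the other hand, direct differentiation gives $\cD\cH=a_2\omega^3+O(\omega^4)$. So $a_2=0$. Finally $\cD^2m=\omega^2\frac{d^2}{ds^2}m(\gamma(s))+O(\omega^3)$, and \eqref{DH} follows.
\end{proof}

For $\sz=(s,\omega)$ let
\[
Z(\sz)=\big(w(\sz),\ \cD w(\sz),\ \tau\mapsto w(\varphi_\tau\sz)\big)\in X .
\]
Lemma \ref{slow} and Gronwall's inequality give
\begin{equation}\label{inv}
\Psi_tZ(\sz)=Z(\varphi_t\sz)+O(\omega^6),\qquad0\le t\le T.
\end{equation}
At $\omega=0$ we have $Z=\bar\sx_s$, $\partial_sZ=e_0$ and $\partial_\omega Z=e_1$. By the implicit function theorem, each $\sx$ near the curve $\{\bar\sx_s\}$ has a unique representation
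\begin{equation}\label{chart}
\sx=Z(s,\omega)+\sy,\qquad\sy\in\ker\sP_s,
\end{equation}
with $\omega$ and $\sy$ small and $s$ determined modulo the period. These coordinates are smooth functions of $\sx$, with uniformly bounded first and second derivatives near the curve.

\subsection{The dichotomy}\label{dich}

\noindent{\em STEP 1: Solutions stay near the loop.} The Hessian is Fredholm and positive transversally to $\cC$. So there is $\sigma>0$ such that $\Phi(u)-\Phi|_\cC\ge c\dist(u,\cC)^2$ whenever $\dist(u,\cC)\le\sigma$, the distance being taken in $H_0^2$. For small $\delta_0>0$ let
\[
\cU=\{y_0\in Y:\ \dist(u,\cC)<\sigma,\ \ \cE<\Phi|_\cC+\delta_0\}.
\]
By \eqref{square}, $\|u_t\|^2+\dist(u,\cC)^2\le C\delta_0$ in $\cU$. Conservation of energy shows that $\cU$ is invariant. Over a time interval of length $t^*$, the displacement $u$ moves by $O(\delta_0^{1/2})$ in $L_2$. On the compact set $\cC$ the topologies of $L_2$ and $H_0^2$ agree, so $u$ also moves little in $H_0^2$. Hence, for any prescribed $\eta>0$, we can choose $\delta_0$ so that the coordinates \eqref{chart} of $(u,u_t,u^t)$ satisfy $|\omega|+\|\sy\|\le\eta$ for all $t\ge t^*$ and all $y_0\in\cU$. Below, $\eta$ is small compared with constants that do not depend on the solution.

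\medskip\noindent{\em STEP 2: One time step.} Let $y_0\in\cU\cap Y^{\rho_0}$, and let $\sx_n=Z(\sz_n)+\sy_n$ be the state at time $t^\#+nT$. By \eqref{lin} and \eqref{inv},
\[
\sx_{n+1}=Z(\varphi_T\sz_n)+\bT_{s_n}(T)\sy_n+O(\epsilon_n),\qquad\epsilon_n=(|\omega_n|+\|\sy_n\|)\|\sy_n\|+\omega_n^6 .
\]
The vector $\bT_{s_n}(T)\sy_n$ lies in $\ker\sP_{s_n}$. The flow $\varphi_T$ moves $s$ by $O(\omega_n)$, so this vector is within $O(\epsilon_n)$ of the kernel at the new base point. Since the coordinates are Lipschitz, \eqref{contr} yields
\begin{equation}\label{step}
\|\sy_{n+1}\|\le\tfrac14\|\sy_n\|+C\epsilon_n,\qquad|\sz_{n+1}-\varphi_T\sz_n|\le C\epsilon_n .
\end{equation}
Here $s_{n+1}\in\R$ is the representative close to $s_n$. Since $a_2=0$, we have $\varphi_T(s,\omega)=(s+T\omega,\omega)+O(\omega^3)$.

\medskip\noindent{\em STEP 3: The two alternatives.} Suppose first that $\|\sy_n\|\ge|\omega_n|$ for all $n$. Then $\epsilon_n\le C\eta\|\sy_n\|$, so $\|\sy_{n+1}\|\le\frac12\|\sy_n\|$ and $|s_{n+1}-s_n|\le C\|\sy_n\|$. Thus $s_n$ has a limit $s_*$, and
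\begin{equation}\label{typea}
\|\sx_n-\bar\sx_{s_*}\|\le C2^{-n}.
\end{equation}
Together with \eqref{lin} and \eqref{transfer}, this gives (a).

Otherwise, for some $n$,
\begin{equation}\label{cone}
\|\sy_n\|<|\omega_n| .
\end{equation}
Then $\epsilon_n\le C\omega_n^2$, so $\omega_{n+1}=\omega_n(1+O(\eta))$ and $\|\sy_{n+1}\|\le(\frac14+C\eta)|\omega_n|$. Hence \eqref{cone} persists for all later $n$, and $\omega_n$ keeps its sign. By \eqref{step}, the ratio $r_n=\|\sy_n\|/\omega_n^6$ satisfies $r_{n+1}\le\frac12r_n+C$. So $r_n$ is eventually bounded by a constant independent of the solution. For large $n$ we conclude that
\begin{equation}\label{shadow}
\sz_{n+1}=\varphi_T\sz_n+O(\omega_n^6),\qquad\omega_{n+1}=\omega_n+O(\omega_n^3),\qquad s_{n+1}=s_n+T\omega_n+O(\omega_n^3).
\end{equation}
In particular $\omega_{n+1}^{-2}\le\omega_n^{-2}+C$, and so $|\omega_n|\ge cn^{-1/2}$.

Let $s(t)$ interpolate the values $s(t^\#+nT)=s_n$ linearly. On the $n$th interval we have $\dot s=\omega_n(1+O(\omega_n^2))$ and $\|u(t)-\gamma(s(t))\|_2+\|u_t(t)\|\le C|\omega_n|$. Consecutive values of $\omega_n$ are comparable, so \eqref{transfer} gives the estimate in (b). Since $|s(t)|\to\infty$ and $\eta$ is small compared with the $L_2$ diameter of $\cC$, the displacement has no limit. This proves the dichotomy.

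Condition \eqref{cone} is open, and $\sx_n$ depends continuously on $y_0\in Y^{\rho_0}$. So the data of type (b) are relatively open in $Y^{\rho_0}$.

\subsection{Density of the non-convergent solutions}

Localized data are dense in $\cU$, so it suffices to approximate a datum $y_0$ of type (a). Let $\epsilon>0$ be a small constant, fixed below. By \eqref{typea}, we can start counting steps at a late time $t_1$ so that $\|\sx_n-\bar\sx_{s_*}\|\le\epsilon2^{-n}$ for $n\ge0$. We give the plate a small impulse at time $t_1$ and run the system backward:
\[
y_0^\delta=S_{-t_1}\big(S_{t_1}y_0+\delta\,(0,\gamma'(s_*);0,0)\big).
\]
These data are localized and tend to $y_0$ as $\delta\to0$. We show that they are of type (b) for small $\delta\ne0$.

Let $\tilde u\in\mathcal W$ agree with $u$ before $t_1$ and with the perturbed displacement after $t_1$. The two flows have the same state at time $t_1$. By uniqueness for the linear flow problem, the perturbed flow equals $\phi^*+\psi[\tilde u]$ for $t\ge t_1$, with $\phi^*$ as in Lemma \ref{reduce}. Therefore $\tilde u$ solves \eqref{delay} for $t>t_1$, with initial state $\sx_0+\delta e$, where $e=(0,\gamma'(s_*),0)$. Let $\sx_n+\sd_n$ be its state after $n$ steps.

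Write $\bT=\bT_{s_*}(T)$, $\sP=\sP_{s_*}$ and $\pi=\pi_{s_*}$. By \eqref{lin},
\[
\sd_{n+1}=\bT\sd_n+g_n,\qquad\|g_n\|\le C(\epsilon2^{-n}+\|\sd_n\|)\|\sd_n\|,\qquad\sd_0=\delta e .
\]
Lemma \ref{spectral} gives $\|\bT^n\|\le C(1+n)$ and $\|\bT^n(1-\sP)\|\le C4^{-n}$. Let $N=\lceil2\log_2(1/|\delta|)\rceil$. If $\epsilon$ and $\delta$ are small, the variation of constants formula and induction on $n$ give
\[
\|\sd_n\|\le C|\delta|(1+n),\qquad\|g_n\|\le C\epsilon|\delta|(1+n)2^{-n}+C\delta^2N^2\qquad(n\le N),
\]
with $C$ independent of $\epsilon$ and $\delta$. Indeed, the second bound makes $\sum_{n<N}\|g_n\|\le C|\delta|(\epsilon+|\delta|N^3)$, which closes the induction. The same formula now gives
\[
\pi(\sd_N)=\delta\|\gamma'(s_*)\|^2+O(\epsilon|\delta|+\delta^2N^3),\qquad\|(1-\sP)\sd_N\|\le C\delta^2N^2 .
\]
Also $\|\sx_N-\bar\sx_{s_*}\|\le\delta^2$. Linearizing the coordinates \eqref{chart} at $\bar\sx_{s_*}$, we see that the state $\sx_N+\sd_N$ has
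\[
\omega=\pi(\sd_N)+O(\delta^2N^2),\qquad\|\sy\|=O(\delta^2N^2).
\]
For a small fixed $\epsilon$ and all small $\delta\neq0$, it therefore satisfies \eqref{cone}. Since $y_0^\delta\in\cU$, Step 3 of Section \ref{dich} applies from that time on, and $y_0^\delta$ is of type (b).

\subsection{The asymptotic law}

We prove a slightly more general statement, which also covers the disk. Taking $\ell=0$ in it and using \eqref{DH} gives \eqref{law}. This completes the proof of Theorem \ref{T2}.

\begin{lemma}\label{rate}
Let $\ell\in\{0,1\}$. Suppose that a smooth function $\cH=\frac12\omega^2+O(\omega^3)$, periodic in $s$, satisfies $\cD\cH=-\varrho(s)\omega^{2\ell+4}+O(\omega^{2\ell+5})$, where $\varrho$ has mean $\bar\varrho>0$. If $\eta$ is small, every solution of type (b) satisfies
\[
|\dot s(t)|\sim\big((2\ell+2)\bar\varrho\,t\big)^{-1/(2\ell+2)} .
\]
\end{lemma}

\begin{proof}
Since $\nabla\cH=O(\omega)$, \eqref{shadow} gives
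\[
\cH(\sz_{n+1})-\cH(\sz_n)=-T\varrho(s_n)\omega_n^{2\ell+4}+O(\omega_n^{2\ell+5}).
\]
Hence $(2\cH(\sz_n))^{-\ell-1}$ has increments $(2\ell+2)T\varrho(s_n)+O(\omega_n)$. Let $\chi$ be a periodic function with $\chi'=\varrho-\bar\varrho$. By \eqref{shadow}, $\chi(s_n)/\omega_n$ has increments $T(\varrho(s_n)-\bar\varrho)+O(\omega_n)$. So the sequence
\[
J_n=(2\cH(\sz_n))^{-\ell-1}-(2\ell+2)\frac{\chi(s_n)}{\omega_n}=\omega_n^{-2\ell-2}\big(1+O(\omega_n)\big)
\]
has increments $(2\ell+2)T\bar\varrho+O(\omega_n)$. For small $\eta$ these are bounded below by a positive number. Thus $\omega_n\to0$, and then $J_n\sim(2\ell+2)\bar\varrho\,nT$.
\end{proof}

\section{Construction of stable loops: proof of Theorem \ref{T3}}\label{S6}

Below, $J_i$ is the Bessel function of order $i$ and $j_{i,n}$ is its $n$th positive zero.

\subsection{The Berger plate at any Mach number in $(0,1)$}

We first find a domain on which the lowest aeroelastic buckling load is exactly double. For a bounded open set $D$ and $\mu\ge0$, consider the eigenvalues of the quotient
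\begin{equation}\label{quot}
\frac{\|\Delta w\|^2-\mu\lb Kw,w\rb}{\|\nabla w\|^2},\qquad w\in H_0^2(D).
\end{equation}
If $D=-D$, the problem splits into even and odd functions, because the symbol of $K$ is even. Let $\lambda_+$ and $\lambda_-$ be the lowest eigenvalues in these two classes.

Away from the origin, the convolution kernel of $K$ is
\[
-\partial_x^2\frac1{2\pi R}=\frac{b^2y^2-2x^2}{2\pi R^5}.
\]
Choose $l>2$ so large that this kernel is negative within distance $2$ of $(2l,0)$ and positive within distance $2$ of $(0,2l)$. For $0\le\alpha\le\pi/2$, let $D_\alpha$ be the union of the two unit disks with centers $\pm\mathbf c$, where $\mathbf c=l(\cos\alpha,\sin\alpha)$.

For $\mu=0$, the first eigenvalue of \eqref{quot} on the unit disk is $j_{1,1}^2$. It is simple, with the positive eigenfunction $w_0=J_0(j_{1,1}|\xb|)-J_0(j_{1,1})$. On $D_\alpha$ it is therefore simple in each parity class, with eigenfunctions $w_\pm^0=w_0(\cdot-\mathbf c)\pm w_0(\cdot+\mathbf c)$. First order perturbation theory gives
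\[
\lambda_+-\lambda_-=-\frac{4\mu}{\|\nabla w^0_\pm\|^2}\,\lb Kw_0(\cdot-\mathbf c),w_0(\cdot+\mathbf c)\rb+O(\mu^2).
\]
So we can fix a small $\mu>0$ such that:
\begin{enumerate}
\item for all $\alpha$, each of $\lambda_\pm$ is simple in its class;
\item for all $\alpha$, the first even eigenfunction has nonzero integral;
\item $\lambda_+>\lambda_-$ for $\alpha=0$, and $\lambda_+<\lambda_-$ for $\alpha=\pi/2$.
\end{enumerate}

We now join the disks. Take a decreasing sequence of smooth, simply connected domains $D_0^n=-D_0^n$ which contain, and shrink to, the union of $\overline{D_0}$ and the segment between the centers. Let $D_\alpha^n$ be the rotation of $D_0^n$ through $\alpha$. We have $H_0^2(D_0)\subset H_0^2(D_0^n)$. Conversely, a weak $H^2$ limit of functions in $H_0^2(D_0^n)$ vanishes almost everywhere outside $D_0$, and so belongs to $H_0^2(D_0)$. Rotating the domain amounts to rotating $K$. The forms $\lb Kw,w\rb$ and $\|\nabla w\|^2$ are weakly continuous on $H^2$ functions supported in a fixed bounded set, uniformly under such rotations. By the min-max principle, the first two eigenvalues in each class converge as $n\to\infty$, uniformly in $\alpha$. So do the normalized first eigenfunctions, up to sign.

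Properties 1--3 therefore hold on $D_\alpha^n$ for a large $n$. By continuity, $\lambda_+=\lambda_-$ for some $\alpha$. Let $\Omega=\epsilon D_\alpha^n$ for this $\alpha$, where $\epsilon^3U^2=\mu$. By scaling, the quotient
\[
\frac{\|\Delta w\|^2-U^2\lb Kw,w\rb}{\|\nabla w\|^2}
\]
on $H_0^2(\Omega)$ has a lowest eigenvalue $\Upsilon_0$ of multiplicity exactly two. Its eigenspace is spanned by an even function $w_+$ with $m(w_+)\ne0$ and an odd function $w_-$. Normalize them by $\|\nabla w_\pm\|=1$.

Let $\Upsilon>\Upsilon_0$ and $r^2=(\Upsilon-\Upsilon_0)/\kappa$. Then
\[
\Phi(u)=\tfrac12\mathcal Q(u)+\tfrac\kappa4\big(\|\nabla u\|^2-r^2\big)^2-\tfrac\kappa4r^4,\qquad\mathcal Q(u)=\|\Delta u\|^2-U^2\lb Ku,u\rb-\Upsilon_0\|\nabla u\|^2\ge0 .
\]
The global minimizers are exactly the functions $u=r(w_+\cos\theta+w_-\sin\theta)$. At such a point the Hessian form is $w\mapsto\mathcal Q(w)+2\kappa\lb\nabla u,\nabla w\rb^2$. It is nonnegative, and its kernel is the tangent line to the circle of minimizers. Finally, $m(u)=r\,m(w_+)\cos\theta$ is not constant. This proves (i).

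\subsection{The von Karman disk}

Here $U=0$ and
\[
\Phi(u)=\tfrac12\big(\|\Delta u\|^2+\beta\|u\|^2-\Upsilon\|\nabla u\|^2\big)+\tfrac14\|\Delta v(u)\|^2 .
\]

\noindent{\em STEP 1: A double buckling load.} We need $\beta>0$ for which the first eigenvalue of
\[
\Delta^2w+\beta w=-\lambda\Delta w,\qquad w\in H_0^2,
\]
is double. This spectral problem is analyzed in \cite{DNT}. We give a short argument for the case that we use.

Every eigenvalue exceeds $2\sqrt\beta$. Indeed $\|\nabla w\|^2\le\|\Delta w\|\|w\|$, and equality would make $w$ an eigenfunction of $\Delta$ with zero Cauchy data. So we may write $\lambda=p^2+q^2$ and $\beta=p^2q^2$ with $p>q>0$. The regular solutions with angular mode $i$ have radial part in the span of $J_i(pr)$ and $J_i(qr)$.

The function $h_i(z)=zJ_i'(z)/J_i(z)$ decreases strictly between its poles. Write $h_i=\cot\vartheta_i$, where $\vartheta_i$ is continuous and increasing, with $\vartheta_i(j_{i,n})=n\pi$. The clamped conditions have a nonzero solution exactly when $\vartheta_i(p)-\vartheta_i(q)$ is a multiple of $\pi$, and the radial part is then unique up to a factor. For fixed $\beta$ this difference increases from zero as $\lambda$ increases. So the first eigenvalue of mode $i$ occurs when the difference equals $\pi$.

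The Bessel recurrences give
\[
h_1=\frac{zJ_0}{J_1}-1,\qquad h_0=-\frac{z^2}{h_1+1},\qquad h_2=\frac{z^2}{1-h_1}-2 .
\]
By the first of these, $\vartheta_1(j_{0,2})-\vartheta_1(j_{0,1})=\pi$. Take $q$ slightly larger than $j_{0,1}$, and $p$ slightly larger than $j_{0,2}$, with $\vartheta_1(p)-\vartheta_1(q)=\pi$. This fixes $\beta$. Then $h_1(p)=h_1(q)<-1$, and the other two identities give $h_i(p)>h_i(q)$ for $i=0,2$. We have
\[
j_{0,1}\approx2.40<q<j_{2,1}\approx5.14<j_{0,2}\approx5.52<p<j_{3,1}\approx6.38 .
\]
Thus each of $J_0$ and $J_2$ has exactly one zero between $q$ and $p$, and $J_i$ has no zero in $(0,p]$ for $i\ge3$. It follows that $\vartheta_i(p)-\vartheta_i(q)<\pi$ for every $i\ne1$. So $\lambda_1=p^2+q^2$ is the first eigenvalue, and its eigenspace is
\[
E=\{g(r)(c_1\cos\theta+c_2\sin\theta)\},\qquad g(r)=\frac{J_1(pr)}{J_1(p)}-\frac{J_1(qr)}{J_1(q)} .
\]
Since $\int_0^1r^2g\,dr=(1-h_1(p))(p^{-2}-q^{-2})\ne0$, the dipole moment $\mathbf m(w)=\int_\Omega\xb\,w\,d\xb$ is nonzero for all $w\in E\setminus\{0\}$.

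\medskip\noindent{\em STEP 2: The loop.} Let $\Upsilon=\lambda_1+\epsilon$. For small $w\in E$, the implicit function theorem gives a unique small critical point $w^\perp$ of $\Phi(w+\cdot)$ on the $H_0^1$-orthogonal complement of $E$. It is a nondegenerate minimum and is of order $\|w\|^3$. By uniqueness it rotates with $w$. It is also odd, since $\Phi$ is invariant under $u(\xb)\mapsto-u(-\xb)$. The reduced function is analytic and depends only on $\sigma=\|\nabla w\|$:
\[
\Phi(w+w^\perp)=-\tfrac\epsilon2\sigma^2+c_4\sigma^4+O(\sigma^6).
\]
Here $c_4=\frac14\|\Delta v(w)\|^2$ for $\sigma=1$. It is positive, because $\lb[w,w],\frac12|\xb|^2\rb=-\|\nabla w\|^2\ne0$.

For small $\epsilon>0$ the reduced function has a nondegenerate minimum at some $\sigma\approx(\epsilon/4c_4)^{1/2}$. The corresponding circle consists of critical points of $\Phi$. At these points the Hessian is positive definite on the complement of $E$, and its Schur complement is the Hessian of the reduced function. So the circle is a stable loop. It consists of the rotations of one odd function, and $\mathbf m\ne0$ on it. By symmetry, the normalized parameter $s$ is proportional to the angle of rotation.

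\medskip\noindent{\em STEP 3: The rate.} For $U=0$ the operators $\cA_j$ and $L_s$ preserve parity, and $f$ maps odd functions to odd functions. Hence $w(s,\omega)$ in \eqref{ode} is odd and has zero integral. By \eqref{kernel}, $\cS_3$ annihilates such functions, $\cS_4=0$, and $\cS_5$ has kernel $-|\xb-\xb'|^2/(12\pi)$. With $\mathbf m=\mathbf m(w)$ we get
\[
\lb\cS_5\cD^5w,\cD w\rb=\frac1{6\pi}\cD^5\mathbf m\cdot\cD\mathbf m=\frac1{6\pi}\Big[\cD\big(\cD^4\mathbf m\cdot\cD\mathbf m-\cD^3\mathbf m\cdot\cD^2\mathbf m\big)+|\cD^3\mathbf m|^2\Big].
\]
Insert this in \eqref{balance} and absorb the exact derivative into $\cH_0$. We obtain $\cH=\frac12\omega^2+O(\omega^3)$ with
\[
\cD\cH=-\bar\varrho\,\omega^6+O(\omega^7),\qquad\bar\varrho=\frac1{6\pi}\Big|\frac{d^3}{ds^3}\mathbf m(\gamma(s))\Big|^2 .
\]
The nonzero vector $\mathbf m(\gamma(s))$ rotates uniformly with $s$, so $\bar\varrho$ is a positive constant. Lemma \ref{rate} with $\ell=1$ proves (ii), with $c=(4\bar\varrho)^{-1/4}$. \qed

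\section{Discussion of the damping coefficient}\label{S7}

In \cite[Section 8]{LW1}, the property $u_t\in L_1(0,\infty;L_2(\Omega))$ is singled out as the one needed to control trajectories on the infinite time horizon. Theorem \ref{T1} shows that it holds for every $k>0$, with no static damping. Theorems \ref{T2} and \ref{T3} show that it can fail for $k=0$. Part (ii) of Theorem \ref{T3}, where $\beta>0$, shows that the mere presence of static damping does not restore it.

Three limitations should be stated. First, a continuum of equilibria is exceptional: for generic loads the von Karman problem has finitely many equilibria \cite{CL}. The motions of Theorem \ref{T2} are robust with respect to the initial data, but we make no such claim with respect to the loads. Second, Theorem \ref{T2} applies to both nonlinearities at every subsonic speed, but for the von Karman plate we have constructed a stable loop only at $U=0$. We do not know whether one exists for $U>0$. Third, as in \cite{LW1,LW2,BLW}, the flow data are localized. We have not decided whether a damped panel has a single limit for arbitrary finite energy flow data.

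\begin{thebibliography}{99}

\bibitem{BLW} A. Balakrishna, I. Lasiecka and J. T. Webster, Strong stabilization of a 3D potential flow via a weakly damped von Karman plate, arXiv:2112.12208.

\bibitem{BW} A. Balakrishna and J. T. Webster, Large deflections of a structurally damped panel in a subsonic flow, arXiv:2003.09232.

\bibitem{BP} A. B\'atkai and S. Piazzera, \emph{Semigroups for Delay Equations}, A K Peters, 2005.

\bibitem{CEG} A. Cabot, H. Engler and S. Gadat, On the long time behavior of second order differential equations with asymptotically small dissipation, \emph{Trans. Amer. Math. Soc.} 361 (2009).

\bibitem{Chill} R. Chill, On the \L ojasiewicz--Simon gradient inequality, \emph{J. Funct. Anal.} 201 (2003), 572--601.

\bibitem{Chu} I. Chueshov, Convergence of solutions of von Karman evolution equations to equilibria, \emph{Appl. Anal.} 91 (2012).

\bibitem{CDLW} I. Chueshov, E. H. Dowell, I. Lasiecka and J. T. Webster, Nonlinear elastic plate in a flow of gas: recent results and conjectures, \emph{Appl. Math. Optim.} 73 (2016), 475--500.

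\bibitem{CL} I. Chueshov and I. Lasiecka, \emph{Von Karman Evolution Equations}, Springer, 2010.

\bibitem{CLW} I. Chueshov, I. Lasiecka and J. T. Webster, Attractors for delayed, nonrotational von Karman plates with applications to flow-structure interactions without any damping, \emph{Comm. Partial Differential Equations} 39 (2014).

\bibitem{DNT} C. De Coster, S. Nicaise and C. Troestler, Nodal properties of eigenfunctions of a generalized buckling problem on balls, \emph{Positivity} 19 (2015); arXiv:1408.6180.

\bibitem{EN} K.-J. Engel and R. Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, 2000.

\bibitem{HJ} A. Haraux and M. A. Jendoubi, \emph{The Convergence Problem for Dissipative Autonomous Systems}, Springer, 2015.

\bibitem{JP} M. A. Jendoubi and P. Pol\'a\v cik, Non-stabilizing solutions of semilinear hyperbolic and elliptic equations with damping, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 133 (2003).

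\bibitem{KSK} A. Komech, H. Spohn and M. Kunze, Long-time asymptotics for a classical particle interacting with a scalar wave field, \emph{Comm. Partial Differential Equations} 22 (1997).

\bibitem{KS} M. Kunze and H. Spohn, Radiation reaction and center manifolds, \emph{SIAM J. Math. Anal.} 32 (2000).

\bibitem{LW1} I. Lasiecka and J. T. Webster, Eliminating flutter for clamped von Karman plates immersed in subsonic flows, \emph{Commun. Pure Appl. Anal.} 13 (2014), 1935--1969; updated version, arXiv:1409.3308.

\bibitem{LW2} I. Lasiecka and J. T. Webster, Feedback stabilization of a fluttering panel in an inviscid subsonic potential flow, \emph{SIAM J. Math. Anal.} 48 (2016), 1848--1891.

\bibitem{Simon} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, \emph{Ann. of Math.} 118 (1983), 525--571.

\bibitem{Web} J. T. Webster, Weak and strong solutions of a nonlinear subsonic flow-structure interaction: semigroup approach, \emph{Nonlinear Anal.} 74 (2011), 3123--3136.

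\end{thebibliography}

\end{document}
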